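# Sharp and Global Symmetry Analysis of Coupled Scalar Systems under Time Delay

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study networks of identical scalar units with a coupling delay, a symmetric coupling matrix and a finite symmetry group. For arbitrary nonlinearities, we determine exactly which symmetries the linearization forces to appear when the equilibrium loses stability. For linear units with odd sigmoidal coupling, we make the classification global. The equilibrium attracts all solutions throughout the closed linear stability region. Outside it, every symmetry of an unstable mode is carried by a steady state or a periodic solution at every parameter value, and the destabilizing oscillations keep a period between two and four delays. Maximal symmetries are attained precisely, and the period is minimal, until a further Hopf curve is crossed. The patterns are listed for bidirectional rings of every size and for all eigenvalue multiplicities.

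**Keywords:** symmetry, global bifurcation, coupling delay, equivariant degree, minimal period, neural network.

## 1. Introduction

A delay in the coupling can turn the rest state of a network into an oscillation, and the symmetry of the network restricts the patterns that arise. Bifurcation theory predicts such patterns near the onset of instability. This paper asks how much can be predicted at onset, and which predictions survive far from it.

We consider the system

$$\dot x_i(t)=f(x_i(t))+\kappa\, g_i\big(x_1(t-\tau),\dots,x_n(t-\tau)\big),\qquad i=1,\dots,n, \tag{1}$$

with $\kappa,\tau>0$ and $C^1$ functions $f,g_i$ vanishing at zero. The coupling matrix $C=Dg(0)$ is symmetric, and the system is equivariant under a finite group $\Gamma\subset O(n)$, typically a group of permutations of the units. Standard examples are the two neural couplings and the diffusive coupling

$$g_i=h\Big(\sum_j a_{ij}x_j\Big),\qquad g_i=\sum_j a_{ij}h(x_j),\qquad g_i=\sum_j a_{ij}h(x_j-x_i), \tag{2}$$

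where $A=(a_{ij})$ is symmetric and $h$ is a sigmoid such as $\arctan$ or $\tanh$.

Atay and Ruan [3] showed that the extreme eigenvalues of $C$ govern the loss of stability in (1). By computing equivariant degrees, they obtained local branches with a prescribed least symmetry (Theorems 4.3 and 4.5 there). They gave sufficient conditions for the symmetry to be precise (Corollary 4.4 and Proposition 4.7), and tabulated the patterns of a ring of 12 cells.

Local existence for maximal isotropy goes back to the equivariant Hopf theorem [10] and to Fiedler [6]. Ghanem [8, 9] recently evaluated the degree at maximal orbit types from spectral data and derived global alternatives. For multi-agent systems with memory, Crane [4] obtained branches that are unbounded in the joint space of parameter, logarithmic frequency and amplitude. Such alternatives give a lower bound on the symmetry. They do not locate the parameter values at which solutions exist, and they do not identify minimal periods. Wu [19] and Guo and Huang [11] continued waves globally in neural networks with circulant coupling. For a general symmetric matrix, Marcus and Westervelt [15] proposed a delay threshold based on linear analysis, and Ye, Michel and Wang [20] proved convergence under a norm bound on the delayed coupling.

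Our main results are Theorems 3.2, 4.1, 4.2 and 4.3. Theorem 4.1 concerns arbitrary nonlinearities and replaces the sufficient conditions of [3] by a necessary and sufficient one. Its necessity part is the new one. The other three theorems concern *sigmoidal* networks (Definition 2.2), which include the model simulated in [3]. They hold for every size, every finite symmetry group and all multiplicities, without genericity assumptions.

- Zero attracts all solutions if and only if every eigenvalue lies in the closed linear stability region.
- A nonzero steady state with symmetry at least $K$ exists if and only if $K$ fixes a mode beyond the stationary threshold. Maximal symmetries are attained precisely, at all parameter values.
- Each symmetry of a mode beyond the first Hopf curve is carried by a solution with period in $(2\tau,4\tau)$, at all parameter values. Until a further Hopf curve is crossed, this period is minimal, maximal symmetries are attained precisely, and only symmetries of these modes occur among the antiperiodic solutions with such periods. This range is optimal for the minimal period, and the higher Hopf curves satisfy analogous statements.

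Several tools are borrowed. Bounding the period by excluding special periods is the strategy of [19], and the reduction at period $4\tau$ is that of Kaplan and Yorke [13]. The stability proof follows Popov [17]. We also use the correlation inequality of Zames and Falb [22] in its gradient form [18]; see [1] for related multipliers for periodic motions. For a single unit, existence beyond the threshold is classical [12], and sharp absolute stability is proved in [23]. The main new step is an estimate on individual harmonics (Lemmas 4.5 and 4.6), which yields both the direction of bifurcation and the precise symmetry.

Section 2 collects preliminaries, Section 3 treats stability, and Section 4 contains the bifurcation results. Sections 5 and 6 apply them to rings. Theorem 4.1 is proved in the Appendix.

## 2. Preliminaries

### 2.1. Groups and Representations

A function of frequency $\omega$, that is, of period $2\pi/\omega$, is regarded as a $2\pi$-periodic function of $s=\omega t$. It is *antiperiodic* if $x(s+\pi)=-x(s)$, and then

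$$x(s)=\operatorname{Re}\sum_{k\ge1\ \mathrm{odd}}\hat x_k e^{iks},\qquad \hat x_k\in\mathbb C^n .$$

An element $(\gamma,e^{i\theta})$ of $\Gamma\times S^1$ sends $x$ to $\gamma x(\cdot+\theta)$, and sends $z\in\mathbb C^n$ to $e^{i\theta}\gamma z$. The map $x\mapsto\hat x_1$ is equivariant. A state has symmetry *at least* $H$ if $H$ fixes it, and *precisely* $H$ if $H$ is its isotropy group.

We write $E(\xi)\subset\mathbb R^n$ for an eigenspace of $C$, and $E^c$ for the complexification of a subspace $E$. A subgroup is *maximal in* a representation if it fixes a nonzero vector and no larger subgroup does.

### 2.2. Equivariant Maps and the Global Alternative

Let $X$ be an isometric Banach representation of $S^1$ without nonzero fixed points. Assume that the isotypic component $X_1$, on which $S^1$ acts freely away from zero, has finite dimension. Let $\mathcal F:(0,\infty)^2\times X\to X$ be an equivariant completely continuous field with $\mathcal F(\lambda,0)=0$ and continuous derivative $D_x\mathcal F$.

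Suppose that the *critical points* $\lambda$, where $D_x\mathcal F(\lambda,0)$ is singular, are isolated. Let $d(\lambda)$ be the winding number of $\det_{\mathbb C}D_x\mathcal F(\cdot,0)|_{X_1}$ around $\lambda$, and let $\mathcal S$ be the closure of the set of zeros of $\mathcal F$ with $x\ne0$. We use the following standard consequence of the $S^1$-degree [5, 7, 14].

**Theorem 2.1.** *If $d(\lambda)\neq0$, then $(\lambda,0)\in\mathcal S$. If a connected component of $\mathcal S$ is compact, then the numbers $d(\lambda)$ of its points $(\lambda,0)$ sum to zero.*

### 2.3. Sigmoidal Networks

Measure time in units of $\tau$, and put $a=-\tau f'(0)$ and $\mu=\tau\kappa$. The linearization of (1) becomes

$$\dot x(t)=-ax(t)+\mu Cx(t-1). \tag{3}$$

**Definition 2.2.** The network is *sigmoidal* if $a>0$ and it has the form

$$\dot x(t)=-ax(t)+\mu g(x(t-1)),\qquad g(x)=P\,\nabla\Phi(Qx), \tag{4}$$

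where $P$ is $n\times m$, $Q$ is $m\times n$, and both $C=PQ$ and $B=QP$ are symmetric. The function $\Phi\in C^2(\mathbb R^m)$ is required to be even with bounded gradient, and to satisfy $\Phi(0)=0$ and

$$0\le\Phi''(y)\le\Phi''(0)=\mathrm{Id},\qquad \nabla\Phi(y)\cdot\big(y-\nabla\Phi(y)\big)>0\quad\text{for }y\ne0 .$$

**Example 2.3.** Let $f$ be linear and decreasing. Let $h$ be odd, bounded and $C^1$, with $0\le h'\le h'(0)=1$ and $|h(r)|<|r|$ for $r\neq0$. The first two couplings in (2) are sigmoidal, with $\partial_i\Phi(y)=h(y_i)$ and $(P,Q)=(\mathrm{Id},A)$ or $(A,\mathrm{Id})$. The third is sigmoidal if all $a_{ij}\ge0$. For this, orient each edge $e=\{i,j\}$ and set

$$(Qx)_e=\sqrt{a_{ij}}\,(x_i-x_j),\qquad P=-Q^T,\qquad \partial_e\Phi(y)=\sqrt{a_{ij}}\;h\big(y_e/\sqrt{a_{ij}}\big).$$

A change of sign of the coupling is absorbed into $P$. ◊

For a solution $x$ of (4) we always write

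$$y=Qx,\qquad u=\nabla\Phi(y),\qquad w=y-u,$$

so that

$$\dot y(t)=-ay(t)+\mu Bu(t-1). \tag{5}$$

A periodic or constant solution with $u\equiv0$ is zero. The matrices $B$ and $C$ have the same nonzero eigenvalues. Since $BQ=QC$, we also have:

(∗) If $Qx$ has a nonzero component in the $\xi$-eigenspace of $B$, then $x$ has a nonzero component in $E(\xi)$.

## 3. Stability Analysis and the Bifurcation Diagram

Each eigenvalue $\xi$ of $C$ contributes the characteristic equation $\lambda+a=\beta e^{-\lambda}$, with $\beta=\mu\xi$. Its stability region lies between the line L1, given by $\beta=a$, and the curve C2, given by $(a,\beta)=(-v\cot v,\,-v/\sin v)$ for $0<v<\pi$; see [3].

For $a>0$ put

$$G(\nu)=\frac{e^{-i\nu}}{a+i\nu}=\rho(\nu)e^{-i\Theta(\nu)},\qquad \rho(\nu)=(a^2+\nu^2)^{-1/2},\qquad \Theta(\nu)=\nu+\arctan\frac\nu a .$$

Note that $\Theta'>1$. For $l\ge0$ define $v_l$ by $\Theta(v_l)=l\pi$, and let $b_l=1/\rho(v_l)$. Then $a=b_0<b_1<\cdots$, and

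$$v_l\in J_l:=\big((l-\tfrac12)\pi,\ l\pi\big)\qquad (l\ge1).$$

A root $i\nu$ with $\nu\ge0$ occurs exactly when $\nu=v_l$ and $\beta=(-1)^lb_l$ for some $l$. Thus $l=0$ gives L1, $l=1$ gives C2, and $l\ge2$ gives the further Hopf curves. The modes beyond the $l$-th curve span

$$E_l=\bigoplus\big\{E(\xi):\ (-1)^l\mu\xi>b_l\big\}.$$

These spaces are $\Gamma$-invariant, and $E_{l+2}\subset E_l$.

**Lemma 3.1.** *Let $q=1/(a+b_1^2)$ and $M(\nu)=(1+iq\nu)G(\nu)$. Then $-1/b_1\le\operatorname{Re}M(\nu)\le1/a$ for all real $\nu$.*

*Proof.* Write $b=b_1$, $v=v_1$, $N=a^2+\nu^2$ and $\psi=\operatorname{Re}M$. It suffices to consider $\nu\ge0$. Since $qa<1$, the modulus $|M|$ decreases from $|M(0)|=1/a$. This gives the upper bound.

From $1-qa=qb^2$ we get $\psi=q\big[\cos\nu+b^2(a\cos\nu-\nu\sin\nu)/N\big]$. With $p(\nu)=-\nu\cot\nu$, differentiation gives

$$\psi'(\nu)=\frac{q\sin\nu}{N}\Big[v^2-\nu^2+b^2\big(p(\nu)-a\big)\Big(1+\frac{2a}{N}\Big)\Big],\qquad 0<\nu<\pi .$$

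Here $p(v)=a$. The function $p=-1+\sum_{k\ge1}2\nu^2/(k^2\pi^2-\nu^2)$ is convex in $\nu^2$, so

$$\frac{p(\nu)-a}{\nu^2-v^2}\ge\frac{a+1}{v^2}>\frac1{b^2}.$$

Hence $\psi'$ has the sign of $\nu-v$, and $\psi\ge\psi(v)=-1/b$ on $[0,\pi]$.

Finally, the phase lag $\Theta(\nu)-\arctan q\nu$ exceeds $\pi$ at $\nu=\pi$, so it equals $\pi$ at some $\nu_1<\pi$. For $\nu\ge\pi$ we obtain $|\psi(\nu)|\le|M(\nu_1)|=-\psi(\nu_1)\le1/b$. ∎

**Theorem 3.2.** *All solutions of a sigmoidal network tend to zero if and only if*

$$-b_1\le\mu\xi_{\min}\quad\text{and}\quad\mu\xi_{\max}\le a .$$

*Proof.* If the condition fails, then $E_0$ or $E_1$ is nonzero. Theorem 4.2 or 4.3(i) below then gives a nonzero constant or periodic solution.

Assume the condition holds, and let $x$ be a solution on $[-1,\infty)$. Since $g$ is bounded, $x$ and $\dot x$ are bounded for $t\ge0$. For $T>0$, let $u_T$ equal $u$ on $[0,T]$ and zero elsewhere. Let $z$ solve $\dot z=-az+\mu Bu_T(t-1)$ with $z=0$ for $t\le0$. On $[0,T]$ we have $y=z+r$, where $r$ is independent of $T$ and decays exponentially together with $\dot r$.

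By Lemma 3.1, $\mu\operatorname{Re}M(\nu)\,B\le\mathrm{Id}$ for all $\nu$. Plancherel's theorem therefore gives $\int_0^Tu\cdot(z+q\dot z-u)\,dt\le0$. Since $u\cdot\dot y=\frac{d}{dt}\Phi(y)$, it follows that

$$\int_0^Tu\cdot w\,dt+q\Phi(y(T))\le q\Phi(y(0))+\int_0^\infty|u|\,|r+q\dot r|\,dt<\infty .$$

As $\Phi\ge0$, the nonnegative, uniformly continuous function $u\cdot w$ is integrable, and so tends to zero. Because $y$ is bounded and $u\cdot w>0$ whenever $y\neq0$, we get $y\to0$. Equation (4) then gives $x\to0$. ∎

## 4. Symmetries and Equivariant Bifurcations

### 4.1. Arbitrary Nonlinearities

The local results of [3] depend only on the linearization. We therefore consider all $\Gamma$-equivariant $C^1$ families

$$\dot x(t)=F\big(\mu,x(t),x(t-1)\big),\qquad F(\mu,0,0)=0, \tag{6}$$

with linearization (3). In this subsection $a>-1$ suffices.

Suppose that at $\mu=\mu_o>0$ an eigenvalue $\xi_o\ne0$ lies on L1 or on C2, while all other eigenvalues lie inside the stability region. Put $E=E(\xi_o)$. Call a subgroup *forced* if every family (6) has nonzero solutions with precisely this symmetry converging to $(\mu_o,0)$. On L1 these are to be steady states. On C2 they are to be periodic solutions whose frequency tends to the critical frequency $v$.

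**Theorem 4.1.**

*(i) On L1, a subgroup $K\subset\Gamma$ is forced if and only if it is maximal in $E$ and its fixed point subspace in $E$ has odd dimension.*

*(ii) On C2, a subgroup $H\subset\Gamma\times S^1$ is forced if and only if it is maximal in $E^c$.*

The proof is given in the Appendix. In particular, the distinction made in [3] between dominating and secondary dominating orbit types is not needed, and no criterion based on the linearization can give further precise symmetries in the class (6).

In the rest of this section the network is sigmoidal.

### 4.2. Steady-State Bifurcations

**Theorem 4.2.** *For all $a,\mu>0$, a nonzero steady state with symmetry at least $K\subset\Gamma$ exists if and only if $K$ fixes a nonzero vector of $E_0$. If $K$ is maximal in $E_0$, every such state has symmetry precisely $K$.*

*Proof.* Let $x\ne0$ be a steady state. Then $ay=\mu Bu$ and $y\ne0$, so

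$$0<a\,u\cdot w=u\cdot(\mu B-a)u .$$

Hence $u$, and with it $y$, has a nonzero component in an eigenspace of $B$ with $\mu\xi>a$. By (∗), the projection of $x$ onto $E_0$ is nonzero. The isotropy group of $x$ fixes this projection, which proves necessity and the last assertion.

Conversely, suppose that $K$ fixes a nonzero vector of $E_0$. Let $\mathrm{Fix}(K)\subset\mathbb R^n$ be its fixed point subspace. The space $Q\,\mathrm{Fix}(K)$ is $B$-invariant. Put $Y=Q\,\mathrm{Fix}(K)\cap\operatorname{ran}B$. Then $B$ is invertible on $Y$, and $B\nabla\Phi$ maps $Y$ into $Y$ because $g$ preserves $\mathrm{Fix}(K)$. Consider on $Y$ the function

$$V(y)=\tfrac a2\,y\cdot B^{-1}y-\mu\Phi(y).$$

At a critical point, $ay-\mu B\nabla\Phi(y)$ lies in $Y$ and is orthogonal to $Y$, so it vanishes. If $y=Qx'$ with $x'\in\mathrm{Fix}(K)$, then $x=(\mu/a)g(x')$ lies in $\mathrm{Fix}(K)$, satisfies $Qx=y$, and is a steady state. It thus suffices to find a nonzero critical point.

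We use the saddle point reduction [2]. Split $Y=Y_+\oplus Y_-$ according to the sign of $B$. Since $V$ is strongly concave along $Y_-$, the function

$$\tilde V(y_+)=\max_{y_-\in Y_-}V(y_++y_-)$$

is $C^1$, and its critical points give critical points of $V$. We have $\tilde V(0)=0$. Moreover $\tilde V\ge V|_{Y_+}$ is coercive, since $\Phi$ grows at most linearly.

By hypothesis, $Y_+$ contains a unit eigenvector $e$ of $B$ with $\mu\xi>a$. Convexity gives

$$\Phi(re+y_-)\ge\Phi(re)+\nabla\Phi(re)\cdot y_-=\tfrac12r^2+o(r^2)+o(r)|y_-|\qquad(r\to0).$$

Therefore $\tilde V(re)\le\frac12(a/\xi-\mu)r^2+o(r^2)<0$ for small $r\ne0$. The minimum of $\tilde V$ is thus attained away from zero. ∎

### 4.3. Hopf Bifurcations

**Theorem 4.3.** *Let $l\ge1$, and let $H$ be a subgroup of $\Gamma\times S^1$.*

*(i) Suppose that $H$ fixes a nonzero vector of $E(\xi)^c$, where $(-1)^l\xi>0$. Then a connected set of antiperiodic solutions, with symmetry at least $H$ and frequency in $J_l$, bifurcates from zero at $\mu_o=b_l/|\xi|$. It contains a nonzero solution for every $\mu>\mu_o$. In particular, such a solution exists whenever $H$ fixes a nonzero vector of $E_l^c$.*

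*(ii) Suppose that $E_{3l-1}=E_{3l}=\{0\}$. Then every nonzero antiperiodic solution with frequency $\omega\in J_l$ has minimal period $2\pi/\omega$. One with symmetry at least $H$ exists if and only if $H$ fixes a nonzero vector of $E_l^c$. If $H$ is maximal in $E_l^c$, its symmetry is precisely $H$.*

*(iii) If $E_{3l-1}$ or $E_{3l}$ is nonzero, the assertion on the minimal period in (ii) fails.*

For $l=1$, the period in the original time lies in $(2\tau,4\tau)$, and the hypothesis of (ii) reads

$$-b_3\le\mu\xi_{\min}\quad\text{and}\quad\mu\xi_{\max}\le b_2 .$$

This covers the regions of the bifurcation diagram of [3] in which each mode has at most two unstable roots. At arbitrary parameter values, (ii) applies to the largest $l\geq 1$ with $E_l\ne\{0\}$, if there is one.

The proof rests on four lemmas. The first confines the frequency.

**Lemma 4.4.** *There is no nonzero antiperiodic solution whose frequency is a positive multiple of $\pi/2$.*

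*Proof.* All integrals are over one period. If $\omega=l\pi$, then $u(t-1)=\pm u(t)$. Multiply (5) by $\dot u$ and integrate. The terms $y\cdot\dot u$ and $Bu\cdot\dot u$ are total derivatives, so $\int\dot y\cdot\Phi''(y)\dot y=0$. Hence $\dot u=\Phi''(y)\dot y=0$, and antiperiodicity gives $u=0$.

If $\omega=(l-\frac12)\pi$, then $u(t+1)=-u(t-1)$. By the symmetry of $B$,

$$\int u(t)\cdot Bu(t-1)=\int u(t+1)\cdot Bu(t)=-\int u(t)\cdot Bu(t-1),$$

so this integral vanishes. Multiplying (5) by $u$ now gives $\int u\cdot y=0$. Since $u\cdot y\ge|u|^2$, again $u=0$. ∎

Let $x$ be a nonzero antiperiodic solution of frequency $\omega$. By (5), $\hat y_k=\mu G(k\omega)B\hat u_k$. Write $\hat u_{k,\xi}$ for the component of $\hat u_k$ in the $\xi$-eigenspace of $B$. The correlation of $u$ and $w$ is

$$c(\theta)=\frac1\pi\int_0^{2\pi}u(s)\cdot w(s+\theta)\,ds=\operatorname{Re}\sum_{k\ \mathrm{odd}}c_ke^{ik\theta},$$

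where

$$c_k=\hat u_k^*\hat w_k=\sum_\xi\big(\mu\xi G(k\omega)-1\big)|\hat u_{k,\xi}|^2 . \tag{7}$$

By Definition 2.2, $c(0)>0$. For $\nu>0$ and $z\in\mathbb C$, put

$$R_\nu(z)=\operatorname{Re}z-|\operatorname{Im}z|/\nu .$$

**Lemma 4.5.** *We have*

$$\sum_{k\ \mathrm{odd}}R_{k\omega}(c_k)\ge\Big(1-\frac{\pi}{2\omega}\Big)c(0).$$

*Proof.* We first recall the correlation inequality of [18, 22]. For two points $y,y'$, with corresponding $u,u',w,w'$, the bounds $0\le\Phi''\le\mathrm{Id}$ imply [16, Theorem 2.1.5]

$$\Phi(y')\ge\Phi(y)+u\cdot(y'-y)+\tfrac12|u'-u|^2 .$$

With $\Psi=\Phi-\frac12|\nabla\Phi|^2$, this reads $u\cdot(w'-w)\le\Psi(y')-\Psi(y)$. Take $y=y(s)$ and $y'=y(s+\theta)$, and integrate over $s$. This gives $c(\theta)\le c(0)$. Since $c(\theta+\pi)=-c(\theta)$, we obtain $|c(\theta)|\le c(0)$.

Parseval's identity now yields $\sum|c_k|^2\le2c(0)^2$. By the Cauchy–Schwarz inequality and $\sum_{k\ \mathrm{odd}}k^{-2}=\pi^2/8$,

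$$\sum_{k\ \mathrm{odd}}\frac{|c_k|}{k}\le\frac\pi2\,c(0).$$

The claim follows from $\sum\operatorname{Re}c_k=c(0)$. ∎

**Lemma 4.6.** *Let $\nu>0$, and let $j\ge0$ be an integer with $|\Theta(\nu)-j\pi|\le\pi/2$. If $\beta$ is real and $(-1)^j\beta\le b_j$, then $R_\nu(\beta G(\nu)-1)\le0$.*

*Proof.* Put $\delta=j\pi-\Theta(\nu)$ and $r=(-1)^j\beta\rho(\nu)$, so that $\beta G(\nu)=re^{i\delta}$. The claim is clear if $r\le1$, because $0\le\cos\delta\le1$.

If $r>1$, then $b_j\rho(\nu)>1$, so $\nu<v_j$. As $\Theta'>1$, we have $0<v_j-\nu\le\delta$, and hence

$$r\le\Big(\frac{a^2+v_j^2}{a^2+\nu^2}\Big)^{1/2}\le\frac{v_j}{\nu}\le1+\frac\delta\nu .$$

Using $\sin\delta\ge\delta\cos\delta$, we get

$$R_\nu(re^{i\delta})\le r\cos\delta\,(1-\delta/\nu)\le\max\{0,\ 1-\delta^2/\nu^2\}\le1 .\qquad∎$$

These two lemmas imply that all the bifurcations in question are supercritical, whatever their multiplicity or resonances.

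**Lemma 4.7.** *Let $\mu_*>0$ and $\omega_*>\pi/2$. No sequence of nonzero antiperiodic solutions $(\mu,\omega,x)$ with $\mu\le\mu_*$ converges to $(\mu_*,\omega_*,0)$.*

*Proof.* Call a pair $(k,\xi)$ resonant if $\mu_*\xi G(k\omega_*)=1$. In that case $k\omega_*=v_j$ and $(-1)^j\mu_*\xi=b_j$ for some $j$. For each $k$, at most one $\xi$ is resonant. If $\mu\le\mu_*$ and $\omega$ is near $\omega_*$, Lemma 4.6 shows that the corresponding term of (7) has $R_{k\omega}\le0$.

Since $G(\nu)\to0$ as $\nu\to\infty$, there is an $\eta>0$ such that $|\mu\xi G(k\omega)-1|\ge\eta$ for all nonresonant pairs and all $(\mu,\omega)$ near $(\mu_*,\omega_*)$. Such a pair contributes to (7) a term of modulus at most $|\hat w_{k,\xi}|^2/\eta$. The function $R_\nu$ is 2-Lipschitz for $\nu\ge1$, so Lemma 4.5 gives

$$\Big(1-\frac\pi{2\omega}\Big)\int_0^{2\pi}u\cdot w\,ds\le\frac2\eta\int_0^{2\pi}|w|^2ds. \tag{8}$$

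On the other hand, $w=Dy$ with the symmetric matrix $D=\int_0^1(\mathrm{Id}-\Phi''(ry))\,dr$. Given $\varepsilon\in(0,1)$, we have $0\le D\le\varepsilon\,\mathrm{Id}$ once $x$ is small. Then

$$u\cdot w=y\cdot D(\mathrm{Id}-D)y\ge\frac{1-\varepsilon}{\varepsilon}|w|^2 .$$

Since $c(0)>0$, this contradicts (8) for small $\varepsilon$. ∎

*Proof of Theorem 4.3.* (i) Let $X$ be the space of continuous antiperiodic functions fixed by $H$, with the supremum norm. Let $\mathcal G_\omega$ multiply the $k$-th Fourier coefficient by $G(k\omega)$. It is convolution with an $L^1$ kernel that depends continuously on $\omega$. Hence it is compact and norm-continuous in $\omega$, and its norm is at most $1/a$. The solutions in $X$ are the zeros of

$$\mathcal F(\mu,\omega,x)=x-\mu\,\mathcal G_\omega\, g(x).$$

On the $k$-th harmonic, the linearization is the restriction of $\mathrm{Id}-\mu G(k\omega)C$. Every critical point therefore satisfies $k\omega=v_j$ and $\mu\xi'=(-1)^jb_j$ for some odd $k$, some $j\ge1$ and some eigenvalue $\xi'$. These points are isolated, and none has $\omega\in\frac\pi2\mathbb N$.

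The space $X_1$ is the fixed point subspace of $H$ in $\mathbb C^n$. The determinant on $X_1$ is a product of factors $1-\mu\xi'G(\omega)$. At a zero, each factor has Jacobian $-\Theta'(\omega)/\mu<0$ as a map of $(\mu,\omega)$ into $\mathbb C$. Thus $d\le0$ at all critical points, and $d(\mu_o,v_l)<0$. By Theorem 2.1, the point $(\mu_o,v_l,0)$ lies in a noncompact component $\mathcal C$ of $\mathcal S$.

By Lemma 4.4 and the location of the critical points, $\mathcal S$ has no point with $\omega\in\frac\pi2\mathbb N$. Hence $\omega\in J_l$ on $\mathcal C$. On $\mathcal S$ we also have

$$\|x\|_\infty\le\frac\mu a\sup|g|,\qquad \mu\ge\frac{a}{\operatorname{Lip}(g)} .$$

So $\mathcal C\cap\{\mu\le\mu_1\}$ is compact for every $\mu_1$.

Suppose that $\mathcal C$ contains no nonzero solution with $\mu=\mu_1$, for some $\mu_1>\mu_o$. By Lemma 4.7, the set $\mathcal C\cap\{\mu<\mu_1\}$ then has no limit point with $\mu=\mu_1$. This set is therefore nonempty, open and closed in $\mathcal C$, so it equals $\mathcal C$. This makes $\mathcal C$ compact, a contradiction.

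The last sentence of (i) follows by projecting a fixed vector of $E_l^c$ onto an eigenspace.

(ii) Let $x$ be a nonzero antiperiodic solution with $\omega\in J_l$. Since $\omega>\pi/2$, Lemma 4.5 gives an odd $k$ with $R_{k\omega}(c_k)>0$. By (7),

$$c_k=\big(\bar\beta G(k\omega)-1\big)|\hat u_k|^2,$$

where $\bar\beta$ is a weighted mean of the numbers $\mu\xi$ with $\hat u_{k,\xi}\ne0$. Choose $j$ with $|\Theta(k\omega)-j\pi|\le\pi/2$. Lemma 4.6 gives $(-1)^j\bar\beta>b_j$. Hence $\hat u_{k,\xi}\neq0$ for some $\xi$ with $(-1)^j\mu\xi>b_j$. The same holds for $\hat y_k$, so by (∗) the vector $\hat x_k$ has a nonzero projection onto $E_j^c$.

If $k\ge3$, then $\Theta(k\omega)>3(l-\frac12)\pi$, so $j\ge3l-1$. By hypothesis and the inclusions $E_{j+2}\subset E_j$, we would have $E_j=\{0\}$. Thus $k=1$, and then $j=l$.

We conclude that $\hat x_1$ has a nonzero projection onto $E_l^c$. In particular, the minimal period is $2\pi/\omega$. The isotropy group of $x$ fixes this projection, which together with (i) proves the remaining assertions.

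(iii) By (i) with trivial $H$, there is a nonzero antiperiodic solution with frequency $\omega'$ in $J_{3l-1}$ or $J_{3l}$. It is also antiperiodic with frequency $\omega'/3\in J_l$, and the corresponding period is not minimal. ∎

**Remark 4.8.** Outside the range of (ii), we claim only that the symmetry is at least $H$. We do not treat the stability of the branches, or their global behavior for nonlinear $f$ or non-odd coupling. ◊

## 5. Bidirectional Ring Configuration

Let $\Gamma=D_n$ with $n\ge3$, acting on cells $r\in\mathbb Z_n$. The Fourier vectors $e_j(r)=e^{2\pi ijr/n}$ are eigenvectors of $C$, with eigenvalues $\xi_j=\xi_{-j}$. Put $\mathcal U_j=\operatorname{span}(e_j,e_{-j})$. Each of the spaces $E(\xi)^c$ and $E_l^c$ has the form

$$U=\bigoplus_{j\in I}\mathcal U_j,\qquad I\subset\{0,1,\dots,\lfloor n/2\rfloor\}.$$

Let $N_j=n/\gcd(n,j)$ be the spatial period of $e_j$. For $N_j\ge3$ define the standing waves

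$$p_j(r)=\cos\frac{2\pi jr}{n},\qquad p_j'(r)=\begin{cases}\sin(2\pi jr/n),&4\nmid N_j,\\ \cos\big(2\pi j(r-\frac12)/n\big),&4\mid N_j.\end{cases}$$

Write $j'\prec j$ if $N_j/N_{j'}$ is an odd integer greater than 1. The maximal subgroups for a single $\mathcal U_j$ are classical [10]. The next result decides which of them stay maximal in a sum.

**Proposition 5.1.** *Up to conjugacy, the subgroups of $D_n\times S^1$ that are maximal in $U$ are the isotropy groups of the following vectors, with $j\in I$.*

| Vector | Condition | Index |
|---|---|---|
| $e_j$ (in phase or alternating) | $N_j\le2$ | $1$ |
| $e_j$ (rotating wave) | $N_j\ge3$ | $2$ |
| $p_j$ | $N_j\ge3$, and no $j'\in I$ has $j'\prec j$ | $N_j$ if $N_j$ is odd, else $N_j/2$ |
| $p_j'$ | $N_j\ge3$, and no $j'\in I$ with $N_{j'}\ge3$ has $j'\prec j$ | $N_j$ if $N_j$ is odd, else $N_j/2$ |

*The last column is the index in $D_n$ of the projection of the subgroup. Distinct entries give conjugate groups only when they lie in the same one of the last two rows and have the same $N_j$. For the real space underlying $U$ and the group $D_n\times\{\pm1\}$, the same list holds without the rotating waves.*

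*Proof.* The isotropy group of $e_j$ fixes only the line $\mathbb Ce_j$, so it is maximal. If a maximal group contains no reflection, its fixed space is spanned by Fourier vectors. It is then the isotropy group of one of them.

A maximal group containing a reflection fixes a nonzero vector $z$ of some $\mathcal U_j$, and is the isotropy group of $z$. If $N=N_j\le2$, then $z$ is a multiple of $e_j$. Let $N\ge3$. Then $z(c-r)=\epsilon z(r)$ for some $c$ and some $\epsilon=\pm1$, and the pair $(c\bmod N,\epsilon)$ determines $z$ up to a scalar. The rotations preserving the line $\mathbb Cz$ are generated by

$$z(r+N)=z(r)\quad(N\text{ odd}),\qquad z(r+N/2)=-z(r)\quad(N\text{ even}). \tag{9}$$

Conjugation changes $c$ by even numbers. For even $N$, the pairs $(c,\epsilon)$ and $(c+N/2,-\epsilon)$ give the same line. This leaves exactly two classes, represented by $p_j$ and $p_j'$. They are distinguished by $\epsilon$ for odd $N$, by $(-1)^c\epsilon$ for $N\equiv2\pmod4$, and by $(-1)^c$ for $4\mid N$. Relation (9) also gives the index.

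Relation (9) holds on $\mathcal U_{j'}$ if $N/N_{j'}$ is an odd integer, and otherwise has no nonzero solution there. In the first case, the reflection condition selects a line in $\mathcal U_{j'}$ when $N_{j'}\ge3$. When $N_{j'}\le2$, it is satisfied for the class of $p_j$ and not for that of $p_j'$. The selected vector has a strictly larger isotropy group exactly when $N_{j'}<N$. Any larger group that fixes a nonzero vector of $U$ fixes one in some $\mathcal U_{j'}$ with $j'\in I$. This gives the conditions in the table.

In the real case, a group without reflections that fixes a nonzero vector of $\mathcal U_j$ fixes all of $\mathcal U_j$. It therefore fixes a real vector with a reflection symmetry, and is not maximal. The rest of the argument is unchanged. ∎

Under the hypothesis of Theorem 4.3(ii), take $U=E_l^c$. Each class in the table then gives at least as many geometrically distinct periodic orbits as its index, all with precisely the stated symmetry type. Taking $U=E_0^c$ and $\Gamma=D_n\times\{\pm1\}$, Theorem 4.2 gives the corresponding steady states at all parameter values.

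## 6. An Example with Near-Neighbor Coupling

Consider the 12-cell ring of [3, Section 6], with $f(x)=-x$, $h=\arctan$ and $\tau=1$. The first and second neighbors have weights $1/4$ and $1/2$, and the coupling is diffusive. The eigenvalues are

$$(\xi_0,\dots,\xi_6)=\Big(0,\ -1+\tfrac{\sqrt3}4,\ -\tfrac74,\ -\tfrac52,\ -\tfrac94,\ -1-\tfrac{\sqrt3}4,\ -1\Big).$$

Here $a=1$ and $\mu=\kappa$. The $v_l$ are the roots of $\tan v=-v$, so $b_1\approx2.262$ and $b_3\approx8.041$.

By Theorem 3.2, all solutions tend to zero exactly when $\kappa\le2b_1/5\approx0.905$. For every larger $\kappa$, Theorem 4.3(i) gives solutions with period in $(2,4)$ and at least the symmetries of the rotating and standing waves of mode 3. Since $E_2=\{0\}$ for all $\kappa$, part (ii) applies with $l=1$ up to $\kappa=2b_3/5\approx3.216$.

Take $\kappa=3$, more than three times the critical coupling. Then $E_1$ has index set $I=\{2,3,4,5,6\}$, with spatial periods $6,4,3,12,2$. The only relations within $I$ are $6\prec2$ and $3\prec5$. In the notation of [3], Proposition 5.1 gives:

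| Vectors | Symmetry types | Orbits |
|---|---|---|
| $e_6$ | $D_{12}^{\hat d}$ | 1 |
| $e_2,e_3,e_4,e_5$ | $\mathbb Z_{12}^{t_2},\dots,\mathbb Z_{12}^{t_5}$ | 8 |
| $p_2'$ | $D_4^d$ | 3 |
| $p_3,p_3'$ | $\tilde D_6^d,\ D_6^d$ | 4 |
| $p_4,p_4'$ | $D_4,\ D_4^z$ | 6 |

Thus at least 22 distinct periodic orbits coexist, with ten precise symmetry types and minimal periods in $(2,4)$. No nonzero antiperiodic solution with period in this interval has symmetry at least $\mathbb Z_{12}^{t_1}$.

## Appendix A. Proof of Theorem 4.1

*Sufficiency.* In case (i), the determinant of $-a+\mu C$ on $\mathrm{Fix}(K)$ changes sign at $\mu_o$. Steady states therefore bifurcate in $\mathrm{Fix}(K)$, by the Brouwer degree.

In case (ii), the critical roots all cross in the same direction. The coefficient of $(H)$ in the bifurcation invariant is then, up to sign, the complex dimension of the $H$-fixed subspace of $E^c$ divided by $|W(H)/S^1|$, where $W(H)$ is the Weyl group [9]. It is nonzero, so periodic solutions with symmetry at least $H$ bifurcate [3, Theorem 4.5].

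In both cases, normalize the solutions. By the Arzelà–Ascoli theorem, a subsequence converges to a nonzero critical solution of (3). Along it, the projection of $x$ onto $E$, or of $\hat x_1$ onto $E^c$, is eventually nonzero. The isotropy group of $x$ fixes this projection, so by maximality it equals $K$ or $H$.

*Necessity.* Suppose the subgroup violates the stated condition. We construct a family (6) in which it does not occur.

Let $\mathcal M$ be the unit sphere of $E$ in case (i), and the complex projective space of $E^c$ in case (ii). Let $Y\subset\mathcal M$ correspond to the vectors whose isotropy group is conjugate to the given subgroup. This is a locally closed invariant submanifold, possibly empty, and $Y\to Y/\Gamma$ is a finite covering of manifolds.

Suppose $Y\ne\emptyset$. If the subgroup is not maximal, each component of $Y$ is a proper open subset of a connected sphere or projective space, and so is noncompact. In the remaining case of (i), $Y$ is closed and of odd dimension. In either case $Y/\Gamma$ has a nowhere vanishing smooth vector field.

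Lift this field to $Y$, extend it smoothly to the open set $\mathcal M\setminus(\overline Y\setminus Y)$, and average over $\Gamma$. Multiply it by a positive invariant function that decays fast enough for the product to extend smoothly by zero. This gives an equivariant field on $\mathcal M$ without zeros in $Y$. If $Y=\emptyset$, take the zero field.

In case (ii), lift the field horizontally to the unit sphere. Extend it homogeneously of degree 3 to an equivariant $C^2$ map $Z$ on $E$ or $E^c$. Then $Z(z)$ is orthogonal to the real or complex line through $z$, and $Z(z)\neq0$ whenever $z\ne0$ has the given orbit type. Let $\Pi$ be the orthogonal projection onto $E$.

In case (i), put $F(\mu,p,q)=-ap+\mu Cq+Z(\Pi q)$. For $\mu$ near $\mu_o$, every steady state lies in $E$ and satisfies $(\mu\xi_o-a)x+Z(x)=0$. Orthogonality gives $Z(x)=0$, so no nonzero steady state has isotropy $K$.

In case (ii), let $\lambda(\mu)$ be the simple root of $\lambda+a=\mu\xi_oe^{-\lambda}$ near $iv$. Let $\varphi_t$ be the local flow on $E^c$ of

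$$\dot z=\lambda(\mu)z+Z(z). \tag{10}$$

Since $\sin v\ne0$, the map $\Psi_\mu(z)=(\operatorname{Re}z,\operatorname{Re}\varphi_{-1}(z))$ is a $\Gamma$-equivariant diffeomorphism between neighborhoods of zero in $E^c$ and $E\times E$. Near zero define

$$F(\mu,p,q)=(\mathrm{Id}-\Pi)(-ap+\mu Cq)+\operatorname{Re}\big(\lambda(\mu)z+Z(z)\big),\qquad z=\Psi_\mu^{-1}(\Pi p,\Pi q),$$

and cut off the nonlinear part invariantly. By the characteristic equation, the linearization is (3).

By construction, $\operatorname{Re}z(t)$ solves (6) for every small solution $z$ of (10). The segments of these solutions form a locally invariant $C^1$ manifold tangent to the spectral subspace of $\lambda(\mu)$ and its conjugate. All other characteristic roots have negative real parts bounded away from zero. The distance to this manifold therefore decays exponentially along solutions that stay near zero, so the manifold contains every small periodic solution.

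Let $x=\operatorname{Re}z$ be such a solution, nonzero and with frequency near $v$. Then $z(t)=\Psi_\mu^{-1}(x(t),x(t-1))$ has the same period. The line $\mathbb Cz(t)$ follows the vector field on $\mathcal M$ with speed factor $|z(t)|^2$. It thus describes a closed orbit of that field whose period tends to zero with the amplitude.

The periods of nonconstant orbits of a smooth field on a compact manifold are bounded below [21]. So the line is stationary once $x$ is small enough. Hence $Z(z(t))=0$ and $z(t)=e^{\lambda(\mu)t}z(0)$. The isotropy group of $x$ is that of $z(0)$, which is not $H$. ∎
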